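# Integral and cyclotomic basis theorems for affine Brauer webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Song and Wang proved a basis theorem for the affine Brauer web category over the ring of integer-valued polynomials with 2 inverted. We show that, after a shift of the dot, their basis is defined without inverting 2. We then construct cyclotomic quotients of every level and prove a basis theorem for them over arbitrary commutative rings, under an admissibility condition. When 2 is invertible the condition is also necessary, and we make it explicit. In odd characteristic it restricts the roots of the cyclotomic polynomial, which happens neither for thin strands nor in type A.

## 1. Introduction

Let $\mathbb J\subset\mathbb Q[x]$ be the ring of integer-valued polynomials, and let $\mathbb J'=\mathbb J[\frac12]$. The best previous results are these.

* Rui and Song [RS] proved basis theorems for the affine Brauer category and its cyclotomic quotients, with 2 invertible. The cyclotomic theorem uses the admissibility condition of Ariki, Mathas and Rui [AMR]. These categories have only thin strands.
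* Song and Wang [SW] proved basis theorems for affine and cyclotomic webs of type A, over any commutative ring and for all parameters.
* Shen, Song and Wang introduced the affine Brauer web category $\mathrm{BWeb}^\bullet$ over $\mathbb J'$. Their main theorem [SSW, Theorem D] says that the bubble ring is a polynomial ring on the even thick bubbles, and that each morphism space is free over it on the elementary diagrams. Cyclotomic quotients are the first open direction they list. I know of no later result on this.

We prove three theorems, stated in Section 2. Theorem A lowers the coefficient ring of the basis from $\mathbb J'$ to $\mathbb J$, which is optimal, and characterizes the resulting lattice. Theorem B is the cyclotomic basis theorem, with its converse. Theorem C computes the admissibility condition and determines which cyclotomic polynomials occur in odd characteristic.

Our $\mathbb J$-form is given by generators and a basis; we do not give defining relations over $\mathbb J$. The converse in Theorem B is proved only when 2 is invertible, which is the setting of [SSW]. We use [SSW, Theorem D] only to identify our category with theirs.

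## 2. Definitions and results

### Thin strands

The affine Brauer category $\mathcal{AB}$ over $\mathbb Q$ is generated by a crossing $s$, a cup $\cup$, a cap $\cap$ and a dot $y$. Writing $y_i$ for a dot on the $i$-th strand, the relations are the Brauer relations and

$$sy_1=y_2s+\cup\cap-1,\qquad (y_1+y_2)\cup=0,\qquad \cap(y_1+y_2)=0. \tag{1}$$

Put
$$\omega_j=\cap\, y_1^j\,\cup,\qquad x=\omega_0,\qquad \rho=\tfrac{x-1}2,\qquad z=y-\rho .$$
The ring $Z=\operatorname{End}(\mathbf 1)$ acts on morphisms by juxtaposition on the left. We use [RS, Theorems B and C] in the following form.

**(RS1)** $Z=\mathbb Q[x,\omega_2,\omega_4,\dots]$ is a polynomial ring. Each morphism space is $Z$-free on the dotted matchings.

**(RS2)** For $\ell\ge1$ there is a homomorphism $\chi:Z\to\mathbb Q[u_1,\dots,u_\ell]^{S_\ell}$ with

$$u-\tfrac12+\sum_{j\ge0}\chi(\omega_j)u^{-j}=\Big(u-\tfrac{(-1)^\ell}2\Big)\prod_{i=1}^\ell\frac{u+u_i}{u-u_i}. \tag{2}$$

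Over $\mathbb Q(u_1,\dots,u_\ell)$, specialize the left bubbles by $\chi$ and impose $\prod_i(y-u_i)=0$ on the leftmost strand. Then the matchings with fewer than $\ell$ dots on each strand form a basis.

### Thick strands

Let $\mathcal K$ be obtained from $\mathcal{AB}$ by adjoining the image $a$ of the antisymmetrizer on $1^a$, for each $a$. Its objects are compositions. There are morphisms $m_a:1^a\to a$ and $\sigma_a:a\to1^a$ with
$$m_a\sigma_a=a!,\qquad \sigma_am_a=\sum_{w\in S_a}\operatorname{sgn}(w)w .$$
Write $m_\gamma,\sigma_\gamma$ for their tensor products, and $\cup^{(a)},\cap^{(a)}$ for $a$ nested thin cups and caps. Define

$$\mathrm{merge}_{a,b}=\tfrac1{a!b!}m_{a+b}(\sigma_a\otimes\sigma_b),\qquad \mathrm{split}_{a,b}=\tfrac1{a!b!}(m_a\otimes m_b)\sigma_{a+b},$$
$$\cup_a=\tfrac1{a!}(m_a\otimes m_a)\cup^{(a)},\qquad \cap_a=\tfrac1{a!}\cap^{(a)}(\sigma_a\otimes\sigma_a),$$
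$$D_a(t)=\tfrac1{a!}m_a(z_1+t)\cdots(z_a+t)\sigma_a,\qquad L_a=\tfrac1{2^aa!}m_{2a}\,y_1\cdots y_a\cup^{(a)} .$$

The thick crossing is $(-1)^{ab}$ times the one induced by $s$. The mirror image $L_a^*$ of the *lollipop* $L_a$ is also its rotation by a thick cap.

These are the morphisms of [SSW] (see §7 there), whose thick dot is $D_a(\rho)$. **We use $D_a=D_a(0)$ instead.** Put
$$D_{a,r}=\mathrm{merge}_{r,a-r}(D_r\otimes1)\,\mathrm{split}_{r,a-r},\qquad D_{a,\vartheta}=\prod_iD_{a,\vartheta_i}.$$
For $\phi:a\to a$, let $\operatorname{tr}\phi=\cap_a(\phi\otimes1)\cup_a$. The thick bubbles are $\beta_a=\operatorname{tr}D_a$. Set $\Xi=\mathbb J[\beta_2,\beta_4,\dots]\subset Z$.

A *shape* for a composition $\gamma$ is a symmetric matrix $A=(a_{ij})$ over $\mathbb N$ with $2a_{ii}+\sum_{j\ne i}a_{ij}=\gamma_i$. Choose partitions $\vartheta_{ij}$ with parts at most $a_{ij}$ for $i<j$, and partitions $\vartheta_{ii}$ with even parts at most $2a_{ii}$. Tensor together the pieces
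$$(D_{a_{ij},\vartheta_{ij}}\otimes1)\cup_{a_{ij}}\quad(i<j),\qquad D_{2a_{ii},\vartheta_{ii}}L_{a_{ii}} .$$
Collect the legs belonging to each $i$ by crossings, and merge them. The result is an *elementary diagram* $\mathbf 1\to\gamma$.

Bending the source to the right identifies $\mathcal K(\mu,\lambda)$ with $\mathcal K(\mathbf 1,\gamma)$, where $\gamma$ is $\lambda$ followed by $\mu$ reversed. This defines elementary diagrams $\mu\to\lambda$. Moving dots along the legs changes a diagram by a sign and by terms with fewer dots. Our proofs apply to any placement of the dots, including that of [SSW].

### The integral form

For $N\ge3$ put $n=\lfloor N/2\rfloor$. Let $V$ be the free abelian group on $v_{\pm1},\dots,v_{\pm n}$, together with $v_0$ if $N$ is odd, with form $(v_i,v_j)=\delta_{i,-j}$. Let $U=U(\mathfrak{so}_N(\mathbb Q))$. Let $U_{\mathbb Z}$ be the subring generated by the elements $F_{ij}=E_{ij}-E_{-j,-i}$. Ordered monomials in the $F_{ij}$ with $i+j>0$ form a $\mathbb Z$-basis of it.

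By [RS] and [SSW, Theorem C], a morphism $\phi:\mu\to\lambda$ acts on $M\otimes\bigwedge^\mu V$, for all $U$-modules $M$, through an element
$$G_N(\phi)\in U\otimes\operatorname{Hom}_{\mathbb Z}(\textstyle\bigwedge^\mu V,\bigwedge^\lambda V).$$
Here $x$ acts by $N$, $m_a$ by exterior multiplication, and $z$ by $\Omega=\sum F_{ij}\otimes E_{ji}$. Call $\phi$ *integral* if $G_N(\phi)$ has entries in $U_{\mathbb Z}$ for all $N$.

**Theorem A.** Let $\mathcal W(\mu,\lambda)$ be the $\Xi$-span of the elementary diagrams.

1. $\Xi$ is a polynomial ring over $\mathbb J$ on the $\beta_{2a}$, and the elementary diagrams are a $\Xi$-basis of $\mathcal W(\mu,\lambda)$. These spaces form a $\mathbb J$-linear monoidal category. It is generated by merges, splits, crossings, cups, caps, the $D_a$ and the $L_a$.
2. $\mathcal W$ consists exactly of the integral morphisms.
3. $\mathcal W[\frac12]\cong\mathrm{BWeb}^\bullet$. The structure constants of the original basis of [SSW], built from $D_a(\rho)$, generate exactly the ring $\mathbb J[\rho]$. In this ring 2 is not invertible.

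Since $\cap_a\cup_a=\binom xa$, the ring $\mathbb J$ cannot be made smaller.

### Cyclotomic quotients

Fix $\ell\ge1$. Put $R=\Xi[f_1,\dots,f_\ell]$ and $f(z)=z^\ell+f_1z^{\ell-1}+\dots+f_\ell$. A homomorphism $R\to\Bbbk$ to a commutative ring is a choice of values for the left bubbles and of a monic polynomial. Put $\mathcal W_\Bbbk=\Bbbk\otimes_\Xi\mathcal W$.

A *right ideal* is a family of submodules of the morphism spaces that is closed under composition on both sides and under $\phi\mapsto\phi\otimes1_\nu$. Call it *saturated* if it contains $\phi$ whenever it contains $\sigma_\lambda\phi$. This is a natural condition, because $\sigma_\lambda$ acts on tensor space by a split injection over $\mathbb Z$. Let $I_f$ be the smallest saturated right ideal containing $f(z)$. The *cyclotomic Brauer web category* is $\mathcal W_\Bbbk/I_f$.

Extend $\chi$ to $R$ by sending $f(z)$ to $\prod_i(z+\chi(\rho)-u_i)$. Put $\mathbb A_\ell=\chi(R)$. Call $R\to\Bbbk$ *admissible* if it factors through $\mathbb A_\ell$.

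Let $l(\vartheta)$ denote the number of parts of $\vartheta$. An elementary diagram is *restricted* if
$$l(\vartheta_{ij})<\ell\ \text{ for } i<j,\qquad 2\,l(\vartheta_{ii})+1<\ell\ \text{ whenever }a_{ii}>0 .$$

**Theorem B.**

1. If $R\to\Bbbk$ is admissible, the restricted diagrams are a $\Bbbk$-basis of every morphism space of $\mathcal W_\Bbbk/I_f$. The right ideal $I_f$ is generated by the elements $X_a,Y_a$ ($a\geq1$) defined in (8). If $2\in\Bbbk^\times$, the $X_a$ suffice.
2. Conversely, let $2\in\Bbbk^\times$. Suppose the restricted diagrams are bases modulo *some* right ideal containing $f(z)$. Then $R\to\Bbbk$ is admissible and that ideal is $I_f$.

Let $\epsilon\in\{0,1\}$ be the parity of $\ell$. With $B_j$ the Bernoulli polynomials, put
$$\Phi_c(v)=\exp\Big(-\sum_{j\ge1}\frac{B_{2j+1}(c+\frac12)}{j(2j+1)}\,v^{-2j}\Big).$$

**Theorem C.**

1. $\mathbb A_\ell[\frac12]$ is generated over $\mathbb Z[\frac12][u_1,\dots,u_\ell]^{S_\ell}$ by the binomials $\binom{\epsilon+2\sum u_i}{a}$ and the coefficients of $\prod_i\Phi_{u_i}(v)$.
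2. For every $\ell$ there is a homomorphism $\mathbb A_\ell\to\mathbb Z$. So admissible parameters exist over every commutative ring, including in characteristic 2.
3. Let $\Bbbk$ be a field of odd characteristic $p$, and let $\zeta_1,\dots,\zeta_\ell\in\Bbbk$. Some choice of bubble values makes $\prod_i(y-\zeta_i)$ admissible if and only if the multiset $\{\zeta_i^p-\zeta_i\}$ is invariant under negation.

For example, let $\zeta\notin\mathbb F_p$. The polynomial $(y-\zeta)^2(y+2\zeta)$ defines a cyclotomic Brauer category with loop value 1. By Theorems B and C, no web quotient with this polynomial has the restricted diagrams as a basis.

## 3. Leading terms

Filter $\mathcal{AB}$ and $\mathcal K$ by the number of dots. The leading term of a morphism is its *symbol*. The dots $y$ and $z$ have the same symbol. By (1), it slides through crossings and changes sign at cups and caps.

Together with (RS1), this shows that $\operatorname{gr}\mathcal{AB}(\mathbf 1,1^r)$ is free over $\operatorname{gr}Z$ on the dotted matchings, and that $S_r$ permutes these up to sign. A loop with an odd number of dots is zero in $\operatorname{gr}Z$.

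Let $\mathrm{Sym}$ be the ring of symmetric functions over $\mathbb Z$ in variables $H_1,H_2,\dots$ of degree 2. Identify $\operatorname{gr}Z$ with $\mathbb Q[x]\otimes\mathrm{Sym}$ by $\omega_{2i}\mapsto2p_i$ for $i\ge1$, where $p_i$ is the power sum. Expanding the antisymmetrizer by cycle type gives, in $\operatorname{gr}Z$,

$$\sum_a t^a\operatorname{tr}(D_a^j)=\exp\sum_{b\ge1}\frac{(-1)^{b-1}\omega_{jb}\,t^b}b=\begin{cases}\prod_b(1-t^2H_b),&j=1,\\ \prod_b(1+tH_b^i)^2,&j=2i>0.\end{cases} \tag{3}$$

In particular $\beta_{2a}$ has symbol $(-1)^ae_a(H)$.

For each shape $A$, fix a matching $d_A$ of $|\gamma|=2q$ points with $a_{ij}$ strands between blocks $i$ and $j$. Call these strands a *bundle*. Let $h_b$ be the dot at the left end of the $b$-th strand.

Let $P_A\subset\mathbb Z[h_1,\dots,h_q]$ consist of the polynomials that are symmetric within each bundle and odd in each variable of a diagonal bundle. It has a basis of orbit sums of monomials. Let $P_A^{<\ell}$ be the part of degree less than $\ell$ in each variable. The stabilizer $G_A$ of $d_A$ in the Young subgroup $S_\gamma$ has order $2^{\sum a_{ii}}\prod_{i\le j}a_{ij}!$. Put
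$$[A,g]=|G_A|^{-1}m_\gamma\, g\, d_A\in\operatorname{gr}\mathcal K(\mathbf 1,\gamma).$$

**Lemma 1.** We have $\operatorname{gr}\mathcal K(\mathbf 1,\gamma)=\bigoplus_A[A,\operatorname{gr}Z\otimes P_A]$, and the coefficient of $d_{A'}$ in $\sigma_\gamma[A,g]$ is $\delta_{AA'}g$. The symbols of the elementary diagrams of shape $A$ form a $\mathbb Z$-basis of $[A,P_A]$. Those of the restricted diagrams form a $\mathbb Z$-basis of $[A,P_A^{<\ell}]$.

*Proof.* The map $\sigma_\gamma$ identifies $\operatorname{gr}\mathcal K(\mathbf 1,\gamma)$ with the part of $\operatorname{gr}\mathcal{AB}(\mathbf 1,1^{2q})$ on which $S_\gamma$ acts by the sign. The $S_\gamma$-orbits of matchings are the shapes.

The group $G_A$ is generated by two kinds of permutation. Swapping two strands of a bundle is even, and exchanges their variables. Swapping the two ends of a diagonal strand is odd, and negates its variable. So $G_A$ acts on $gd_A$ by the sign exactly when $g\in\operatorname{gr}Z\otimes P_A$. In that case
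$$\sigma_\gamma[A,g]=\sum_{w\in S_\gamma/G_A}\operatorname{sgn}(w)\,w\,g\,d_A .$$
This proves the first sentence.

In the graded category, symmetric polynomials in the dots commute with permutations. Hence $D_{a,r}m_a=m_ae_r(z_1,\dots,z_a)$ there. Also $e_{2r}(h,-h)=(-1)^re_r(h^2)$. So an elementary diagram has symbol $\pm[A,g]$, where $g$ is a product over bundles. An off-diagonal bundle contributes $e_{\vartheta_{ij}}(h)$, and a diagonal one contributes $(\prod h_b)\,e_{\vartheta_{ii}/2}(h^2)$.

The $e_\vartheta$ form a $\mathbb Z$-basis of the symmetric polynomials. Those with $l(\vartheta)\le r$ form a basis of the ones of degree at most $r$ in each variable. The remaining claims follow. ∎

By Lemma 1 and (3), the products of elementary diagrams with monomials in the $\beta_{2a}$ form a $\mathbb Q[x]$-basis of each space $\mathcal K(\mu,\lambda)$. The same holds with $D_a(\rho)$ in place of $D_a$.

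## 4. Proof of Theorem A

Integral morphisms are closed under $\mathbb J$-linear combinations, composition and $\phi\mapsto\phi\otimes1$. They are also closed under $\phi\mapsto1\otimes\phi$, which acts on entries by $F_{ij}\mapsto F_{ij}\otimes1+1\otimes F_{ij}$. The undotted generators act by the usual integral maps between exterior powers [SSW, §2.3].

**Lemma 2.** The lollipop $L_a$ and all coefficients of $D_a(t)$ are integral.

*Proof.* We use the exterior calculus of Itoh and Umeda [IU]. In the algebra $U[t]\otimes\bigwedge V$, consider the integral elements
$$\eta_i(t)=\sum_jF_{ij}v_j+tv_i,\qquad \Theta=\tfrac12\sum_{i,j}F_{ij}v_jv_{-i}=\sum_{i+j>0}F_{ij}v_jv_{-i}.$$
Let $\partial_i$ be the odd derivation with $\partial_iv_j=\delta_{ij}$. From $\sum v_iv_{-i}=0$ and $F_{-j,-i}=-F_{ij}$ we get

$$\sum_i\eta_i(t)v_{-i}=2\Theta,\qquad \partial_{-i}\Theta=-\eta_i(0). \tag{4}$$

Multiply the relation
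$$[F_{ij},F_{kl}]=\delta_{jk}F_{il}-\delta_{il}F_{kj}-\delta_{k,-i}F_{-j,l}+\delta_{l,-j}F_{k,-i}$$
by $v_jv_l$ and sum over $j,l$. At $t=0$ this gives $\eta_i\eta_k+\eta_k\eta_i=v_k\eta_i+v_i\eta_k+2\delta_{i,-k}\Theta$. Hence
$$\eta_i(t)\eta_k(t+1)+\eta_k(t)\eta_i(t+1)=2\delta_{i,-k}\Theta .$$

Adjoin an invertible element $T$ that commutes with $U\otimes\bigwedge V$ and satisfies $Tt=(t+1)T$. Put $\psi_i=\eta_i(t)T$ and $Q=\Theta T^2$. The last identity becomes the Clifford relation

$$\psi_i\psi_k+\psi_k\psi_i=2\delta_{i,-k}Q. \tag{5}$$

Extend $v_i\mapsto\psi_i$ linearly, so that $\psi(v)^2=(v,v)Q$. Then $Q$ commutes with $\psi(v)$ for non-isotropic $v$, and hence for all $v$. This says

$$\Theta\,\eta_i(t)=\eta_i(t-2)\,\Theta. \tag{6}$$

On $M\otimes V^{\otimes a}$, the dot $z_b$ acts as $\Omega_b+\sum_{c<b}\big(s_{cb}-(\cup\cap)_{cb}\big)$. Here $\Omega_b$ acts on $M$ and the $b$-th factor, and it commutes with the operators on the first $b-1$ copies of $V$. Since $m_as_{cb}=-m_a$ and $m_a(\cup\cap)_{cb}=0$, we obtain

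$$G_N\big(m_a(z_a+t)\cdots(z_1+t)\big)=m_a(\Omega_a+t-a+1)\cdots(\Omega_2+t-1)(\Omega_1+t). \tag{7}$$

*Thick dots.* Compose (7) with $\sigma_a$ and reverse the order of the tensor factors. This gives
$$G_N(D_a(t+a-1))(v_{i_1}\cdots v_{i_a})\cdot T^a=\frac1{a!}\sum_{w\in S_a}\operatorname{sgn}(w)\,\psi_{i_{w(1)}}\cdots\psi_{i_{w(a)}} .$$
Order the indices so that opposite ones are adjacent. Rewrite each pair $v_iv_{-i}$ as $\frac12(v_i-v_{-i})(v_i+v_{-i})$. All the vectors are now mutually orthogonal, so by (5) the antisymmetrized product is the ordinary product. An unpaired index contributes the factor $\psi_i$. A pair contributes
$$\tfrac12(\psi_i-\psi_{-i})(\psi_i+\psi_{-i})=\psi_i\psi_{-i}-Q .$$
All these factors are integral, and therefore so is $D_a(t)$.

*Lollipops.* By (7) and (4), each of the $a$ cups contributes a factor $2\Theta$. Thus $G_N(L_a)=\Theta^a/a!$. By (4) and (6),
$$\partial_{-i}\frac{\Theta^a}{a!}=-\frac1{a!}\sum_{b=0}^{a-1}\eta_i(-2b)\,\Theta^{a-1}=-\eta_i(1-a)\frac{\Theta^{a-1}}{(a-1)!}.$$
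An element of positive exterior degree is integral if all its derivatives are. Induction on $a$ finishes the proof. ∎

So every morphism in $\mathcal W$ is integral. For the converse we compare leading terms on the Cartan subalgebra, as in the independence proofs of [RS, SSW].

Let $\phi:\mathbf 1\to\gamma$ be integral of degree $d$, with symbol $\sum_A[A,g_A]$. Take the degree $d$ PBW symbol of $G_N(\sigma_\gamma\phi)$. In it, set $F_{ij}=0$ for $i\ne j$ and write $\xi_i=F_{ii}$. The result has entries in $\mathbb Z[\xi_1,\dots,\xi_n]$. A dot now acts by $v_i\mapsto\xi_iv_i$, and the alphabet $H$ becomes $(\xi_1^2,\dots,\xi_n^2)$.

Let $n\ge q+d$. Consider the basis tensor with $v_b$ and $v_{-b}$ at the left and right ends of the $b$-th strand of $d_A$, for each $b$. Only the matching $d_A$ contributes to its coefficient. By Lemma 1,
$$g_A\big(x=N;\ h_b=\xi_b;\ H=(\xi_1^2,\dots,\xi_n^2)\big)\in\mathbb Z[\xi].$$

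Adjoining $h_1^2,\dots,h_q^2$ to the alphabet $H$ multiplies $\sum e_rt^r$ by $\prod(1+th_b^2)$. It is therefore an automorphism of $\mathrm{Sym}[h]$. Let $g_A'$ be the image of $g_A$. Then $g'_A|_{x=N}$ has integer coefficients when evaluated on the disjoint variables $h_b=\xi_b$ and $H=(\xi_{q+1}^2,\dots,\xi_n^2)$. Since $n-q\ge d$, it lies in $\mathrm{Sym}[h]$, and hence so does $g_A|_{x=N}$.

A polynomial taking integer values at all large integers lies in $\mathbb J$. So $g_A\in\mathbb J\otimes\mathrm{Sym}\otimes P_A$. By Lemma 1 and (3), some element of $\mathcal W$ has the same symbol as $\phi$. Subtracting it and inducting on $d$ shows that $\phi\in\mathcal W$. Bending preserves integrality, so part 2 is proved. Part 1 follows from part 2 and the last paragraph of Section 3.

For part 3, the thin relations of [SSW] give a functor $\mathcal K\to\mathrm{BWeb}^\bullet\otimes\mathbb Q$. It sends our basis built from $D_a(\rho)$ to the basis of [SSW, Theorem D], so it is an isomorphism. By Lemma 2, that basis lies in $\mathbb J[\rho]\cdot\mathcal W$. It has the same symbols as our shifted basis, so it is a $\mathbb J[\rho]$-basis of $\mathbb J[\rho]\cdot\mathcal W$. Inverting 2 gives $\mathcal W[\frac12]\cong\mathrm{BWeb}^\bullet$.

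The structure constants of that basis therefore lie in $\mathbb J[\rho]$. They generate this ring, because $\cap_a\cup_a=\binom xa$ and, by (1),
$$\mathrm{split}_{1,1}L_1=\tfrac12(1-s)y_1\cup=y_1\cup-\rho\,\cup .$$
Finally, evaluation at $x=1$ maps $\mathbb J[\rho]$ to $\mathbb Z$, so 2 is not invertible in it. ∎

## 5. Proof of Theorem B(1)

Filter $R$ by the filtration of $\Xi$ together with $\deg f_j=j-1$. Then $f(z)$ has symbol $z^\ell$. By Theorem A,
$$\operatorname{gr}\mathcal W_R(\mathbf 1,\gamma)=\bigoplus_A[A,\operatorname{gr}R\otimes P_A].$$
Bending preserves right ideals, so we work with source $\mathbf 1$ and transport all constructions by bending. Let $W^{\rm res}$ be the span of the restricted diagrams.

### A normal form

Let $d$ be a dotted matching in which some strand has at least $\ell$ dots. Tensor together its dotted cups, with that strand leftmost. Replace $z_1^\ell$ by $f(z_1)$, and permute the endpoints into place. Up to sign, this gives an element $\tilde d$ with the same symbol as $d$, lying in the right ideal generated by $f(z)$.

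Fix one $\tilde d$ for each such $d$. Together with the restricted matchings, the $\tilde d$ form a basis of $\mathcal W_R(\mathbf 1,1^r)$. Let $\mathrm{red}$ be the projection onto $W^{\rm res}$ along the $\tilde d$. On $\mathcal W_R(\mathbf 1,\gamma)$, put $\kappa=\mathrm{red}\circ\sigma_\gamma$.

For each orbit sum in each $P_A^{<\ell}$, choose one of its monomials $h^\nu$. Let $\mathrm{pr}$ record the coefficients of the corresponding dotted matchings $h^\nu d_A$. By Lemma 1, the restriction of $\mathrm{pr}\circ\kappa$ to $W^{\rm res}$ induces an isomorphism of associated graded modules, so it is an isomorphism. Define
$$\pi=\big(\mathrm{pr}\circ\kappa|_{W^{\rm res}}\big)^{-1}\circ\mathrm{pr}\circ\kappa .$$
This is a filtered $R$-linear projection onto $W^{\rm res}$, computed by solving a finite triangular system. On symbols, it deletes the monomials that have an exponent at least $\ell$. For thin objects, $\pi=\mathrm{red}$. Put

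$$X_a=(1-\pi)\big(D_a^\ell\big),\qquad Y_a=(1-\pi)\big(D_{2a}^{\lfloor\ell/2\rfloor}L_a\big). \tag{8}$$

These have the same symbols as $D_a^\ell$ and $D_{2a}^{\lfloor\ell/2\rfloor}L_a$.

Let $\mathcal N$ be the right ideal of $\mathcal W_R$ generated by $\ker\pi$. Let $\mathfrak a\subset R$ be the ideal generated by the coordinates of all elements of $\pi(\mathcal N)$. Since $\pi$ is the identity on $\operatorname{End}(\mathbf 1)=R$, we have

$$\mathcal N(\mathbf 1,\mathbf 1)\subset\mathfrak a. \tag{9}$$

**Lemma 3.** Let $R\to\Bbbk$ be arbitrary. The restricted diagrams are bases modulo some right ideal $I\ni f(z)$ of $\mathcal W_\Bbbk$ if and only if $\mathfrak a\Bbbk=0$. In that case $I=I_f=\ker\pi_\Bbbk$.

*Proof.* Suppose $I$ exists. On thin objects it contains $\ker\mathrm{red}_\Bbbk$. Both are complements of $W^{\rm res}$, so they are equal. For general $\gamma$ it follows that
$$I(\mathbf 1,\gamma)\subset\ker\kappa_\Bbbk\subset\ker\pi_\Bbbk .$$
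The outer terms are both complements of $W^{\rm res}$, so all three are equal. The equality $I=\ker\kappa_\Bbbk$ shows that $I$ is saturated. It also shows that $I$ lies in every saturated right ideal containing $f(z)$. So $I=I_f$.

Conversely, if $\ker\pi_\Bbbk$ is a right ideal, it contains $f(z)$ and serves as $I$.

Finally, $\ker\pi_\Bbbk=\Bbbk\otimes_R\ker\pi$ because $\pi$ is a projection. It is therefore a right ideal exactly when $\pi_\Bbbk$ kills the image of $\mathcal N$. This means $\mathfrak a\Bbbk=0$. ∎

### The basis

First take $\Bbbk=\mathbb Q(u_1,\dots,u_\ell)$, an $R$-algebra through $\chi$. Let $I$ be the right ideal generated by $f(z)$. Every object is now a summand of a thin one. So the thin part of $\mathcal W_\Bbbk/I$ is the category in (RS2), and $\sigma_\gamma$ identifies $(\mathcal W_\Bbbk/I)(\mathbf 1,\gamma)$ with the sign-isotypic part of a thin morphism space.

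Filter this thin space by the number of dots. By (RS2) and the elements $\tilde d$, its associated graded has the restricted matchings as a basis. The proof of Lemma 1, with $P_A^{<\ell}$ in place of $P_A$, then shows that the restricted diagrams are a basis of $(\mathcal W_\Bbbk/I)(\mathbf 1,\gamma)$. By Lemma 3,

$$\mathfrak a\subset\ker\chi. \tag{10}$$

So every admissible $R\to\Bbbk$ kills $\mathfrak a$, and Lemma 3 gives the basis theorem over $\Bbbk$.

### Generators of the ideal

Let $I'$ be the right ideal of $\mathcal W_R$ generated by the $X_a$ and $Y_a$. Let $g\in P_A$ be the orbit sum of a monomial. Within each bundle, group the strands by their number $j$ of dots. Up to sign, $[A,g]$ is the symbol of a diagram obtained by tensoring, crossing and merging one piece for each group. For a group of $b$ strands, the piece is
$$(D_b^j\otimes1)\cup_b\qquad\text{or}\qquad D_{2b}^{(j-1)/2}L_b ,$$
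according as the bundle is off-diagonal or diagonal. Indeed, the product of the denominators $b!$ and $2^bb!$ of these pieces is the order of the stabilizer of the monomial, up to sign, in $G_A$.

If some $j\ge\ell$, put that piece leftmost and insert $X_b$ or $Y_b$. This gives an element of $I'$ with symbol $\pm[A,g]$. By induction on degree, $\mathcal W_R=W^{\rm res}+I'$.

Over an admissible $\Bbbk$, the image of $I'$ lies in $I_f$, which is a complement of $W^{\rm res}$. So the two are equal. If 2 is invertible, a diagonal piece can be replaced by $2^{-b}\,\mathrm{merge}_{b,b}(D_b^j\otimes1)\cup_b$, which has the same symbol up to sign. Then only the $X_a$ are needed. ∎

**Examples.** For $\ell=1$ we have $\mathbb A_1\cong\mathbb J$ and $f=z$. The relations are $D_a=L_a=0$.

For $\ell=2$, the product of the two shifted thick dots does not vanish, in contrast to type A. Relation (1) gives
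$$\sigma_2D_2(\rho-u)=(y_1-u)(y_2-u)\sigma_2+\cup L_1^*,\qquad m_2y_1^2\cup=xL_1 .$$
So in the quotient, $D_2(\rho-u_1)D_2(\rho-u_2)=-(u_1+u_2)L_1L_1^*$.

## 6. Proof of Theorem B(2)

Put $R'=R[\frac12]$ and $\mathfrak a'=\mathfrak aR'$. By Lemma 3, it suffices to prove that $\mathfrak a'$ is the kernel of $\chi$ on $R'$.

Write $f(z)=\sum_jc_jy^{\ell-j}$, with $c_0=1$ and $c_j=0$ for $j>\ell$. Then $c_j$ has degree $j-1$ for $1\le j\le\ell$, and
$$\operatorname{gr}R'=\mathbb J'\otimes\mathrm{Sym}[c_1,\dots,c_\ell].$$
Since $\chi(c_j)=(-1)^je_j(u_1,\dots,u_\ell)$, we identify the target of $\chi$ with $\mathbb Q[c_1,\dots,c_\ell]$, filtered in the same way.

**Thin relations.** Let $[\,\cdot\,]$ be 1 if the enclosed condition holds and 0 otherwise. Put
$$r_j=\sum_{b=0}^jc_{j-b}\,\omega_b-[\ell-j\text{ odd}]\,c_j+2\,[j\text{ even}]\,c_{j+1}.$$
These are the classical admissibility relations (compare [AMR, Go]). After clearing denominators, equation (2) says that $\chi(r_j)=0$ for all $j\ge0$.

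Iterating (1) gives $sy_1^i=y_2^is+\sum_{a+b=i-1}y_2^a(\cup\cap-1)y_1^b$. Applying this to $\cup$, we find
$$\big(s-(-1)^\ell\big)f(z_1)\cup=\sum_{j<\ell}r_j\,(-y_1)^{\ell-1-j}\cup .$$
The left side lies in $\mathcal N$ and the right side in $W^{\rm res}[\frac12]$. So $r_j\in\mathfrak a'$ for $j<\ell$. Taking symbols for even $j$ shows that $\operatorname{gr}\mathfrak a'$ contains

$$x-\epsilon+2c_1,\qquad p_i+c_{2i+1}\quad(0<2i<\ell). \tag{11}$$

**Thick relations.** Put $M_{i,a}=e_a(H_1^i,H_2^i,\dots)$. For $2i\ge\ell$ and $a\ge1$, the element $\operatorname{tr}(D_a^{2i-\ell}X_a)$ lies in $\mathfrak a$ by (9). By (3), its symbol is the coefficient of $t^a$ in $\big(\sum_bM_{i,b}t^b\big)^2$. This coefficient is $2M_{i,a}$ plus products of the $M_{i,b}$ with $0<b<a$. By induction on $a$, the ideal $\operatorname{gr}\mathfrak a'$ contains

$$M_{i,a}\qquad(2i\ge\ell,\ a\ge1). \tag{12}$$

**There are no further relations.** Let $\mathfrak n\subset\operatorname{gr}R'$ be the ideal generated by (11) and (12).

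The product $\prod_iM_{i,a_i}$ is the monomial symmetric function of $(1^{a_1}2^{a_2}\cdots)$ plus monomial functions with fewer parts. So these products form a $\mathbb Z$-basis of $\mathrm{Sym}$. Consequently $\operatorname{gr}R'/\mathfrak n$ is spanned over $\mathbb J'[c_2,c_4,\dots]$ by the products

$$\prod_{0<2i<\ell}M_{i,a_i}. \tag{13}$$

The equations $\chi(r_j)=0$ show inductively that $\deg\chi(\omega_j)\le j$. So $\chi$ is filtered. They also show that $\operatorname{gr}\chi$ sends $x$ to $\epsilon-2c_1$ and $p_i$ to $-c_{2i+1}$.

Thus $\operatorname{gr}\chi$ maps $\mathbb Q\otimes\mathrm{Sym}$ onto $\mathbb Q[c_3,c_5,\dots]$, and it kills the elements (12). The images of the products (13) therefore span $\mathbb Q[c_3,c_5,\dots]$. Their number in each degree equals the dimension, so they are a basis of it.

Also, $\mathbb J'[c_2,c_4,\dots]$ maps injectively to $\mathbb Q[c_1,c_2,c_4,\dots]$. Hence $\operatorname{gr}\chi$ is injective on $\operatorname{gr}R'/\mathfrak n$.

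Now let $r\in\ker\chi$. Its symbol lies in $\mathfrak n\subset\operatorname{gr}\mathfrak a'$. Subtracting an element of $\mathfrak a'$ lowers its degree, and by (10) the difference is still in $\ker\chi$. By induction, $r\in\mathfrak a'$. ∎

## 7. Proof of Theorem C

Put
$$O(u)=1+\frac1{u-\frac12}\sum_{j\ge0}\omega_ju^{-j}.$$
This series satisfies $O(u)O(-u)=1$ (see [SaW]). So $\log O(u)$ is odd, with leading term $x/u$. The series $(u+\frac12)^{-2j}-(u-\frac12)^{-2j}$ is odd with leading term $-2ju^{-2j-1}$. Taking logarithms, we see that there is a unique series $E(v)=\sum_r(-1)^rE_rv^{-2r}$, with $E_0=1$ and $E_r\in Z$, such that

$$O(u)=\Big(\frac{u+\frac12}{u-\frac12}\Big)^{x}\,\frac{E(u+\frac12)}{E(u-\frac12)}. \tag{14}$$

Here $g^x$ means $\sum_a\binom xa(g-1)^a$. Uniqueness persists after any specialization to a $\mathbb Q$-algebra. By (14), the elements $x,E_1,E_2,\dots$ generate $Z$.

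We use the Perelomov–Popov formula (see [DRV, Theorems 3.3 and 4.1]). In our notation, it says that the Harish-Chandra image of $G_N(O(u))$ is
$$\Big(\frac{u+\frac12}{u-\frac12}\Big)^{N-2n}\prod_{i=1}^n\frac{(u+\frac12)^2-l_i^2}{(u-\frac12)^2-l_i^2},\qquad l_i=\xi_i+\tfrac N2-i ,$$
where $(\xi_1,\dots,\xi_n)$ is the highest weight. So $E_r$ has image $e_r(l_1^2,\dots,l_n^2)$. On the other hand, by Theorem A and the PBW basis, the image of $\Xi$ lies in $\mathbb Z[\xi_1,\dots,\xi_n]$.

**Part 1.** Write $\beta_{2r}$ as a polynomial in the $E_i$ over $\mathbb Q[x]$. For all large $N$, its image lies in $\mathbb Z[\frac12][l_1,\dots,l_n]$. By (3), this image has leading term $(-1)^re_r(l^2)$. Therefore
$$\beta_{2r}\in(-1)^rE_r+\mathbb J'[E_1,\dots,E_{r-1}].$$
It follows that

$$\Xi[\tfrac12]=\mathbb J'[E_1,E_2,\dots]. \tag{15}$$

The polynomial $B_{2j+1}(c+\frac12)$ is odd in $c$, and $B_{2j+1}(c+\frac12)-B_{2j+1}(c-\frac12)=(2j+1)(c-\frac12)^{2j}$. So

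$$\Phi_0=1,\qquad\Phi_{-c}=\Phi_c^{-1},\qquad \Phi_c/\Phi_{c-1}=1-(c-\tfrac12)^2v^{-2}. \tag{16}$$

For $c\in\mathbb N$, a telescoping product now gives
$$\Big(\frac{u+\frac12}{u-\frac12}\Big)^{2c}\frac{\Phi_c(u+\frac12)}{\Phi_c(u-\frac12)}=\frac{u+c}{u-c}.$$
The coefficients on both sides are polynomials in $c$, so this holds for all $c$. By (2),

$$\chi(O(u))=\Big(\frac{u+\frac12}{u-\frac12}\Big)^{\epsilon}\prod_i\frac{u+u_i}{u-u_i},\qquad \chi(x)=\epsilon+2\sum_iu_i. \tag{17}$$

By uniqueness in (14), $\chi(E)=\prod_i\Phi_{u_i}$. Together with (15), this proves part 1.

**Part 2.** Choose integers $n_i\ge2$ for $1\le i\le\lfloor\ell/2\rfloor$, and also $n_0\ge2$ if $\ell$ is odd. Put $n=\sum n_i$ and $N=2n+\epsilon$. With indeterminates $t_i$, specialize

$$u_{2i-1}=\tfrac{N-1}2+t_i,\qquad u_{2i}=n_i-u_{2i-1},\qquad u_\ell=n_0\ \text{ if $\ell$ is odd}. \tag{18}$$

Then $\chi(x)$ becomes $N$. By (16), $\chi(E)$ becomes $\prod_{b=1}^n(1-l_b^2v^{-2})$ for certain $l_b\in\frac N2+\mathbb Z[t]$.

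So on $Z$, the specialization is the Harish-Chandra map evaluated at a weight with coordinates in $\mathbb Z[t]$. It therefore sends $\Xi$ into $\mathbb Z[t]$. The roots $u_i-\frac{N-1}2$ of $f$ also lie in $\mathbb Z[t]$. We obtain a homomorphism $\mathbb A_\ell\to\mathbb Z[t]$, and setting $t=0$ proves part 2.

**Part 3.** The map $\zeta\mapsto\zeta^p-\zeta$ is additive with kernel $\mathbb F_p$. Suppose the multiset is invariant under negation. Then we can number the roots so that $\zeta_{2i-1}+\zeta_{2i}\in\mathbb F_p$, and so that $\zeta_\ell\in\mathbb F_p$ if $\ell$ is odd. Lift these elements of $\mathbb F_p$ to integers $n_i\ge2$. In (18), send $t_i$ to $\zeta_{2i-1}-\frac{N-1}2$. This gives admissible parameters with the required roots.

Conversely, suppose admissible parameters exist. By (15), equation (14) is an identity over $\Xi[\frac12]$. It gives
$$\prod_{j=0}^{p-1}O(u+j)=\Big(\frac{u+p-\frac12}{u-\frac12}\Big)^x\,\frac{E(u+p-\frac12)}{E(u-\frac12)}\equiv1\pmod p .$$
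Map this identity to $\Bbbk$, and use (17) together with $\prod_{j=0}^{p-1}(w+j)=w^p-w$. We get
$$\prod_{i=1}^\ell\frac{u^p-u+(\zeta_i^p-\zeta_i)}{u^p-u-(\zeta_i^p-\zeta_i)}=1 .$$
So the multiset $\{\zeta_i^p-\zeta_i\}$ is invariant under negation. ∎

## References

* [AMR] S. Ariki, A. Mathas, H. Rui, *Cyclotomic Nazarov–Wenzl algebras*, Nagoya Math. J. 182 (2006), 47–134.
* [DRV] Z. Daugherty, A. Ram, R. Virk, *Affine and degenerate affine BMW algebras: actions on tensor space*, arXiv:1205.1852.
* [Go] F. M. Goodman, *Admissibility conditions for degenerate cyclotomic BMW algebras*, Comm. Algebra 39 (2011).
* [IU] M. Itoh, T. Umeda, *On central elements in the universal enveloping algebras of the orthogonal Lie algebras*, Compositio Math. 127 (2001).
* [RS] H. Rui, L. Song, *Affine Brauer category and parabolic category $\mathcal O$ in types B, C, D*, Math. Z. 293 (2019); arXiv:2307.08061.
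* [SaW] A. Savage, B. Webster, *Bubbles in the affine Brauer and Kauffman categories*, arXiv:2408.07000.
* [SSW] Y. Shen, L. Song, W. Wang, *Brauer webs of finite and affine type*, arXiv:2609.26498.
* [SW] L. Song, W. Wang, *Affine and cyclotomic webs*, arXiv:2406.13172.
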